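\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
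\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Frobenius split varieties with ample Frobenius-trace kernel]{Frobenius split varieties with\\ ample Frobenius-trace kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cokernel of Frobenius, Frobenius traces, Frobenius splittings, Fano varieties, Picard rank.}
\subjclass[2020]{14G17, 14J45, 14C22, 13A35}

\begin{abstract}
Carvajal-Rojas and Patakfalvi showed that a smooth projective variety of dimension at most $3$ with ample Frobenius-trace kernel is Fano of Picard rank $1$. We prove this in every dimension and every positive characteristic for varieties that are $F$-split, or that deform to an $F$-split Fano variety. Only the first Frobenius-trace kernel is assumed to be ample. The result extends to singular globally $F$-regular varieties of dimension at least $3$, and this bound on the dimension is sharp.
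\end{abstract}

\maketitle

\section{Introduction}

A single Frobenius map ought to say a great deal about the Picard group. To make this precise, let $X$ be a smooth projective variety of dimension $d\geq 1$ over an algebraically closed field $k$ of characteristic $p>0$, and let $F\colon X\to X$ be its absolute Frobenius. By Kunz's theorem \cite{Kun69}, the sheaf $\sB_X\coloneqq F_*\sO_X/\sO_X$ is locally free. Its dual $\sE_X$ is the \emph{Frobenius-trace kernel}, so named because of the exact sequence
\begin{equation}\label{eqn.Trace}
0\to \sE_X\to F_*\omega_X^{1-p}\xrightarrow{\ \tau\ }\sO_X\to 0.
\end{equation}
Using $F^e$ in place of $F$ gives sheaves $\sE_{e,X}$, each of which surjects onto $\sE_X=\sE_{1,X}$ \cite[Remark 5.2]{CRP21}. Among the conditions ``$\sE_{e,X}$ is ample,'' the one with $e=1$ is therefore the weakest.

Carvajal-Rojas and Patakfalvi \cite{CRP21} proposed $\sE_X$ as a substitute for the tangent sheaf in Mori's characterization of projective space \cite{Mor79}. They showed that $X$ is Fano whenever $\sE_X$ is ample. Their main theorem adds that $X$ then has Picard rank $\rho(X)=1$, provided that $d\leq 3$. The proof goes through the classification of extremal contractions of threefolds, which leaves the following problem.

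\begin{question}\label{que.Main}
Does the ampleness of $\sE_X$ force $\rho(X)=1$ in every dimension?
\end{question}

There has been progress in several directions. Mallory \cite{Mal25} showed that the only threefolds with ample $\sE_X$ are $\bP^3$ and, for $p\neq 2$, the quadric. Carvajal-Rojas and \"Ozavc\i\ \cite{CRO25} showed that a $\bQ$-factorial projective toric variety has Picard rank $1$ exactly when all the $\sE_{e,X}$ are ample. The closest work to ours is that of Cheng and \"Ozavc\i\ \cite{CO26}. From the ampleness of all the $\sE_{e,X}$, they deduce that every nonconstant morphism out of $X$ is finite. Hence $\rho(X)=1$ \emph{if the contraction theorem holds for $X$}. They state this assuming only that $\sE_X$ is ample, but their passage from $e=1$ to all $e$ uses that $F_*$ preserves antiampleness, which fails in general; see Remark~\ref{rem.OneVersusAll}.

Recall that $X$ is \emph{$F$-split} if \eqref{eqn.Trace} splits. This holds for projective spaces, quadrics, and the generalized Grassmannians considered in \cite{CO26}; see \cite{MR85}. We answer Question~\ref{que.Main} for $F$-split varieties and their smooth degenerations. Let us say that $X$ \emph{deforms to} $X'$ if both are closed fibers of a smooth projective morphism with connected fibers onto an irreducible variety.

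\begin{mainthm}[Theorem~\ref{thm.Main}, Corollary~\ref{cor.Smooth}, Corollary~\ref{cor.Deformation}]
Let $X$ be a projective variety of dimension $d\geq 1$ over $k$.
\begin{enumerate}
\item[(a)] Suppose that $X$ is smooth and $\sE_X$ is ample. If $X$ is $F$-split, or more generally deforms to an $F$-split Fano variety, then $X$ is a Fano variety of Picard rank $1$.
\item[(b)] Suppose that $X$ is globally $F$-regular, possibly singular, and $\sE_X$ is $\bQ$-ample. If $d\geq 3$, then $\Pic X\cong\bZ$.
\end{enumerate}
\end{mainthm}

Here $\bQ$-ampleness means that the sufficiently divisible reflexive symmetric powers are ample. In (a) there is no restriction on $d$ or $p$, and no part of the minimal model program is assumed. The results on the Picard rank compare as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & Dimension & Ampleness of $\sE_{e,X}$ & Further hypothesis\\ \hline
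\cite{CRP21} & $d\leq 3$ & $e=1$ & none\\ \hline
\cite{CRO25} & any & all $e$ & toric\\ \hline
\cite{CO26} & any & all $e$ (Remark~\ref{rem.OneVersusAll}) & contraction theorem\\ \hline
Main Theorem (a) & any & $e=1$ & deforms to an $F$-split Fano\\ \hline
\end{tabular}
\end{center}

The bound $d\geq 3$ in (b) cannot be lowered. For every $p$, there is a toric surface of Picard rank $2$ on which $\sE_{1}$ is $\bQ$-ample; see Section~\ref{sec.ToricSurface}. On that surface, $\sE_2$ is not $\bQ$-ample.

We do not settle Question~\ref{que.Main} in full. Our method says nothing about smooth varieties that do not deform to an $F$-split Fano variety, whereas the theorem of \cite{CRP21} needs no such hypothesis when $d\leq 3$.

The proof runs as follows. If $\rho(X)\geq 2$, two independent ample divisors define a $\bZ^2$-graded ring of sections $R$ of dimension $d+2$. A Frobenius splitting $\phi$ gives an operator $s\mapsto s-\phi(s)^p$, which we regard as a global section of $\Sym^p\sE_X$. When $\sE_X$ is ample, the values of this operator vanish on the unstable locus of $\Spec R$. On that locus, every function whose degree is divisible by $p$ is thus a $p$-th power, and this bounds its dimension by $2$. On the other hand, the unstable locus contains two closed subsets whose dimensions add up to at least $d+2$. Hence $d\leq 2$.

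\subsection*{Outline}
Section~\ref{sec.Generalities} collects standard facts on splittings and ample sheaves. Section~\ref{sec.Rings} proves the two properties of $R$ needed for the dimension count; positivity of $\sE_X$ plays no role there. Section~\ref{sec.Examples} contains examples. In Section~\ref{sec.Main}, we bring in the ampleness of $\sE_X$ and prove the Main Theorem.

\begin{convention}
Varieties are integral, and are defined over $k$ unless we say otherwise. We write $q=p^e$. For a Cartier divisor $D$ on a variety with function field $K$, we view $\sO(D)$ as a subsheaf of $K$. If $S$ is a ring, $S^q$ is its subring of $q$-th powers. An additive map $\psi\colon S\to S$ is \emph{$q^{-1}$-linear} if $\psi(g^qh)=g\psi(h)$ for all $g,h\in S$. If $S$ is a domain, such a map extends uniquely to the field of fractions.
\end{convention}

\section{Generalities on Frobenius Splittings and Ample Sheaves}\label{sec.Generalities}

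Throughout this section, $X$ is a normal projective variety of positive dimension. As in the smooth case, we set
\[
\sB_X\coloneqq F_*\sO_X/\sO_X,\qquad \sE_X\coloneqq\sB_X^\vee,\qquad \sE_{e,X}\coloneqq(F^e_*\sO_X/\sO_X)^\vee.
\]
A \emph{Frobenius splitting} is an $\sO_X$-linear map $\phi\colon F_*\sO_X\to\sO_X$ with $\phi(1)=1$. It extends to a $p^{-1}$-linear map on $k(X)$ that sends $\sO(pD)$ into $\sO(D)$ for every Cartier divisor $D$.

Following Smith \cite{Smi00}, $X$ is \emph{globally $F$-regular} if, for every effective divisor $G$, the natural map $\sO_X\to F^e_*\sO(G)$ splits for some $e\geq 1$. It suffices to check this for one $G$ whose complement is smooth and affine; see \cite[Theorem 3.10]{Smi00} or \cite[Theorem 3.9]{SS10}. The next two lemmas are well known.

\begin{lemma}\label{lem.GFR}
A smooth $F$-split Fano variety is globally $F$-regular.
\end{lemma}
\begin{proof}
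Choose $\sigma\in H^0(X,\omega_X^{1-p})$ with $\tau(\sigma)=1$, and let $G$ be its divisor of zeros. Then $\tau$ splits the map $\sO_X\to F_*\sO(G)\cong F_*\omega_X^{1-p}$. Since $G$ is ample, its complement is smooth and affine.
\end{proof}

\begin{lemma}\label{lem.Pic}
If $X$ is globally $F$-regular, then $\Pic X\cong\bZ^{\rho(X)}$.
\end{lemma}
\begin{proof}
Nef invertible sheaves on $X$ have no higher cohomology \cite[\S4]{Smi00}. If $\sL$ is numerically trivial, it follows that $h^0(\sL)=\chi(\sL)=\chi(\sO_X)=1$, and so $\sL\cong\sO_X$. Thus $\Pic X$ is the lattice of Cartier divisors modulo numerical equivalence.
\end{proof}

A coherent sheaf $\sG$ is \emph{ample} if $\sO(1)$ is ample on $\bP(\sG)=\Proj\Sym\sG$. This holds, for instance, if $\sG(-A)$ is globally generated for some ample Cartier divisor $A$.

\begin{definition}
A reflexive sheaf $\sE$ on $X$ is \emph{$\bQ$-ample} if $\Sym^{[n]}\sE\coloneqq(\Sym^n\sE)^{\vee\vee}$ is ample for all sufficiently divisible $n>0$.
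\end{definition}

An ample locally free sheaf is $\bQ$-ample. We will use ampleness only through the following consequence of Serre vanishing.

\begin{lemma}\label{lem.Serre}
Let $\sG$ be an ample coherent sheaf and $A$ a very ample divisor on $X$. For $l\gg 0$, the multiplication map
\[
H^0\bigl(X,\sO(A)\bigr)\otimes H^0\bigl(X,(\Sym^l\sG)(-A)\bigr)\to H^0\bigl(X,\Sym^l\sG\bigr)
\]
is surjective.
\end{lemma}
\begin{proof}
Consider the locally split exact sequence of locally free sheaves
\[
0\to\sK\to H^0\bigl(X,\sO(A)\bigr)\otimes\sO(-A)\to\sO_X\to 0.
\]
It stays exact after tensoring with $\Sym^l\sG$, so it is enough to show that $H^1(X,\sK\otimes\Sym^l\sG)=0$. Let $\pi\colon\bP(\sG)\to X$ be the projection. For $l\gg0$ we have $\Sym^l\sG=\pi_*\sO(l)$. By the projection formula and the Leray spectral sequence, our group then embeds in $H^1(\bP(\sG),\pi^*\sK\otimes\sO(l))$, which vanishes for $l\gg 0$.
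\end{proof}

\section{Bigraded Rings of Sections}\label{sec.Rings}

We study $X$ through a multigraded ring of sections, in the manner of Hu and Keel \cite{HK00}. Two divisors are enough for our purposes.

\begin{setup}\label{setup}
Let $X$ be a normal projective variety of dimension $d$ with $\rho(X)\geq2$, so that $d\geq 2$. Set $K\coloneqq k(X)$. Fix very ample divisors $A_1,A_2$ with linearly independent numerical classes, and let $\Lambda\coloneqq\bZ A_1\oplus\bZ A_2$. Inside the group algebra $K[\Lambda]=\bigoplus_{D\in\Lambda}Kz^D$, consider the $\Lambda$-graded domain
\[
R\coloneqq\bigoplus_{D\in\Lambda}R_D,\qquad R_D\coloneqq H^0\bigl(X,\sO(D)\bigr)z^D.
\]
We put $R_D=0$ and $Kz^D=0$ for $D\in\Lambda_\bQ\smallsetminus\Lambda$. As the $A_i$ are very ample, $R$ and $K[\Lambda]$ have the same field of fractions $\bK$. It is finitely generated over $k$ of transcendence degree $N\coloneqq d+2$, and so $[\bK:\bK^q]=q^N$.

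For $D\in\Lambda$, set $|D|\coloneqq D\cdot(A_1+A_2)\cdot A_1^{d-2}$. For $0\neq f\in R_D$, we write $\deg f=D$ and $|f|=|D|$.
\end{setup}

\begin{lemma}\label{lem.Degrees}
Work in Setup~\ref{setup}. If $D\neq0$ and $R_D\neq0$, then $|D|>0$. Moreover, for every integer $b$, the $k$-vector space $\bigoplus_{|D|\leq b}R_D$ is finite-dimensional.
\end{lemma}
\begin{proof}
Put $\ell_i(D)\coloneqq D\cdot A_i\cdot A_1^{d-2}$. If $\ell_1(D)=\ell_2(D)=0$, then $D\cdot A_1^{d-1}=D^2\cdot A_1^{d-2}=0$. By the Hodge index theorem in the form \cite[Theorem 9.6.3]{Kle05}, $D$ is numerically trivial, and so $D=0$. Hence $(\ell_1,\ell_2)\colon\Lambda\to\bZ^2$ is injective. Both statements follow, since $|D|=\ell_1(D)+\ell_2(D)$ and $\ell_i(D)\geq0$ whenever $R_D\neq0$.
\end{proof}

In particular, $R_0=k$ and $\bigoplus_{D\neq0}R_D$ is a maximal ideal of $R$.

\subsection{A bound on the generators}
In order to count dimensions, we need $R$ to be noetherian. For Fano varieties of characteristic zero, this follows from \cite{BCHM10}. In our situation, we prove it directly from a large supply of splittings. These come from the following lemma, which is a graded version of the positivity of the $F$-signature \cite{AL03}. Its proof is the standard one (cf.\ \cite{PT18}), arranged so as not to assume that $R$ is noetherian.

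\begin{lemma}\label{lem.ManySplittings}
Work in Setup~\ref{setup} with $X$ globally $F$-regular. There are $q=p^e$, an integer $n>q^{N-1}$, homogeneous elements $u_1,\dots,u_n\in R$, and $q^{-1}$-linear maps $\psi_1,\dots,\psi_n\colon\bK\to\bK$ such that
\[
\psi_\alpha(u_\beta)=\delta_{\alpha\beta}\quad\text{and}\quad \psi_\alpha(R_D)\subset R_{(D-\deg u_\alpha)/q}
\]
for all $\alpha,\beta$ and all $D\in\Lambda$.
\end{lemma}
\begin{proof}
The homogeneous elements of $R$ generate the field $\bK$. We may therefore choose homogeneous $t_1,\dots,t_N\in R$ whose differentials are a basis of $\Omega_{\bK/k}$. They form a $p$-basis. That is, for every power $Q$ of $p$, the monomials $t^\alpha$ with $\alpha\in\{0,\dots,Q-1\}^N$ are a basis of $\bK$ over $\bK^Q$. Define $Q^{-1}$-linear maps $\lambda_{Q,\alpha}\colon\bK\to\bK$ by
\[
h=\sum_\alpha\lambda_{Q,\alpha}(h)^Q\,t^\alpha.
\]
Every nonzero homogeneous element of $K[\Lambda]^Q$ is a unit, and $K[\Lambda]$ is a graded free module of rank $Q^N$ over this ring. The $Q^N$ monomials $t^\alpha$ are homogeneous and independent, so they are a basis of this module as well. Consequently,
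\begin{equation}\label{eqn.Homogeneous}
\lambda_{Q,\alpha}(Kz^D)\subset Kz^{(D-\deg t^\alpha)/Q}.
\end{equation}

Next, we find a common denominator for these maps. Take first $Q=p$. Each rule $g\mapsto\lambda_{p,\alpha}(gz^{\deg t^\alpha})$ is an $\sO_X$-linear map $F_*\sO(\deg t^\alpha)\to K$ with coherent source. The finitely many images lie in $\sO(G)$ for some effective divisor $G\sim mA_1$ with $m\gg0$. Let $c_0\in R_{mA_1}$ be a section with divisor of zeros $G$. Twisting these maps by the divisors in $\Lambda$ and using \eqref{eqn.Homogeneous}, we get $c_0\lambda_{p,\alpha}(R)\subset R$ for all $\alpha$. In other words,
\[
c_0^pR\subset R^p[t_1,\dots,t_N].
\]
By induction, $c_0^{p+p^2+\cdots+Q}R\subset R^Q[t_1,\dots,t_N]=\bigoplus_\alpha R^Qt^\alpha$. The exponent of $c_0$ is at most $2Q$. Hence $c\coloneqq c_0^2$ satisfies
\begin{equation}\label{eqn.Denominator}
c\,\lambda_{Q,\alpha}(R)\subset R\quad\text{for all $Q$ and $\alpha$}.
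\end{equation}

Write $c=g_0z^C$ with $g_0\in H^0(X,\sO(C))$. By global $F$-regularity, there are $q_0=p^{e_0}$ and an $\sO_X$-linear map $\sigma\colon F^{e_0}_*\sO(C)\to\sO_X$ with $\sigma(g_0)=1$. Extend $\sigma$ to $K$ and set
\[
\varphi(gz^D)\coloneqq
\begin{cases}
\sigma(g)z^{(D-C)/q_0}&\text{if }D-C\in q_0\Lambda,\\
0&\text{otherwise}.
\end{cases}
\]
This defines a $q_0^{-1}$-linear map on $K[\Lambda]$, and so on $\bK$, with $\varphi(R)\subset R$ and $\varphi(c)=1$.

Finally, choose $Q>q_0^{N-1}$ and set
\[
q\coloneqq q_0Q,\qquad u_\alpha\coloneqq t^\alpha,\qquad \psi_\alpha(h)\coloneqq\varphi\bigl(c\,\lambda_{Q,\alpha}(h)\bigr).
\]
There are $n=Q^N>q^{N-1}$ indices $\alpha$. The maps $\psi_\alpha$ are $q^{-1}$-linear and $\psi_\alpha(u_\beta)=\varphi(c\,\delta_{\alpha\beta})=\delta_{\alpha\beta}$. The last requirement follows from \eqref{eqn.Homogeneous} and \eqref{eqn.Denominator}.
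\end{proof}

\begin{proposition}\label{prop.Noetherian}
Work in Setup~\ref{setup} with $X$ globally $F$-regular. Then $R$ is a finitely generated $k$-algebra, of dimension $d+2$.
\end{proposition}
\begin{proof}
Keep the notation of Lemma~\ref{lem.ManySplittings}, and set $b\coloneqq\max_\alpha|u_\alpha|$. Let $0\neq f\in R$ be homogeneous with $|f|>b$. Let $S_f\subset R$ be the subalgebra generated by the $R_D$ with $|D|<|f|$. We claim that $f$ is integral over $S_f$.

For $1\leq m\leq q-1$, consider the $n\times n$ matrix
\[
M_m\coloneqq\bigl(\psi_\alpha(f^mu_\beta)\bigr)_{\alpha,\beta}.
\]
Its entries lie in $S_f$. Indeed, a nonzero entry $g$ is a homogeneous element of $R$ with
\[
|g|=\frac{m|f|+|u_\beta|-|u_\alpha|}{q}\leq\frac{(q-1)|f|+b}{q}<|f|.
\]
Let $T$ be a variable. Form the square matrix $M(T)$ over $S_f[T]$ whose $(i,j)$-th block, for $0\leq i,j\leq q-1$, is
\[
M(T)_{ij}\coloneqq
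\begin{cases}
M_{j-i}&\text{if }i<j,\\
\mathrm{Id}_n&\text{if }i=j,\\
T\,M_{q+j-i}&\text{if }i>j.
\end{cases}
\]
The matrix $M(0)$ is unitriangular, so $P(T)\coloneqq\det M(T)\in S_f[T]$ has constant term $1$.

By $q^{-1}$-linearity, the entry of $M(f^{-1})$ in row $(i,\alpha)$ and column $(j,\beta)$ equals $\psi_\alpha(f^{j-i}u_\beta)$ in all three cases. This is the value of the $\bK$-linear form
\[
F^e_*\bK\to\bK,\qquad h\mapsto\psi_\alpha(f^{-i}h),
\]
on the vector $f^ju_\beta$. There are $qn>q^N=\dim_\bK F^e_*\bK$ such vectors, so they are linearly dependent. Hence $P(f^{-1})=0$. Multiplying by $f^{\deg P}$ gives a monic equation for $f$ over $S_f$, which proves the claim.

By induction on $|f|$, the ring $R$ is integral over the subalgebra $S$ generated by the $R_D$ with $|D|\leq b$. This subalgebra is finitely generated by Lemma~\ref{lem.Degrees}. The field $\bK$ is algebraic and finitely generated over the field of fractions of $S$, hence finite over it. Thus the integral closure of $S$ in $\bK$ is a finite $S$-module, and so is its submodule $R$. The dimension of $R$ is the transcendence degree of $\bK$.
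\end{proof}

\subsection{The size of the unstable locus}
The following inequality is familiar from the variation of quotients by $\mathbb{G}_{\mathrm m}$; cf.\ \cite{Tha96}. We include a proof that allows arbitrary singularities.

\begin{lemma}\label{lem.NullCone}
Let $S$ be a $\bZ$-graded domain, generated as a $k$-algebra by homogeneous elements $x_1,\dots,x_r$ of positive weight and $y_1,\dots,y_s$ of negative weight. Suppose that these elements generate a proper ideal $\fm$. Then
\[
\dim S\leq\dim S/(x_1,\dots,x_r)+\dim S/(y_1,\dots,y_s).
\]
\end{lemma}
\begin{proof}
Set $a\coloneqq\dim S/(y_1,\dots,y_s)$. This quotient is generated in positive weights, so it has a homogeneous system of parameters. Lift it to homogeneous elements $f_1,\dots,f_a\in\fm$. Then each $x_i$ has a power in the ideal $(f_1,\dots,f_a,y_1,\dots,y_s)$. Let $\fq\subset\fm$ be a minimal prime of $(f_1,\dots,f_a)$. It is homogeneous, and $\dim S/\fq\geq\dim S-a$ by Krull's height theorem. It therefore suffices to show that $\fq$ contains every $x_i$.

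Suppose that it does not. Then $\fq\neq\fm$, so the field of fractions of $S/\fq$ has a discrete valuation $v$ that is nonnegative on $S/\fq$ and positive on $\fm/\fq$. With the convention $v(0)=\infty$, the number
\[
\mu\coloneqq\min_i\frac{v(x_i)}{\wt(x_i)}
\]
is finite and positive. Say that it is attained at $x_1$. Every monomial $u$ in the generators satisfies $v(u)\geq\mu\wt(u)$, with strict inequality if $u$ involves some $y_j$. In $S/\fq$, some power $x_1^m$ is a $k$-linear combination of monomials each involving some $y_j$. Taking homogeneous parts, we may assume that they all have weight $\wt(x_1^m)$. Then $v(x_1^m)>\mu\wt(x_1^m)$, contrary to the choice of $x_1$.
\end{proof}

\section{Examples}\label{sec.Examples}

This section is not needed for the proof of the Main Theorem. The first example displays the mechanism behind it, and the second shows its limits.

\subsection{Products of projective spaces}
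For $X=\bP^r\times\bP^s$ with $r,s\geq 1$, we may take $\Lambda\cong\Pic X$. Then $R=k[x_0,\dots,x_r,y_0,\dots,y_s]$, and the sections of an ample divisor cut out the union of two linear subspaces of $\Spec R$. Their dimensions $r+1$ and $s+1$ add up to $d+2$, so Lemma~\ref{lem.NullCone} is sharp. The monomial $x_0^{p-1}x_1$ has degree divisible by $p$, but it is not a $p$-th power modulo $(y_0,\dots,y_s)$. Proposition~\ref{prop.Key} below shows that such an element is an obstruction to the ampleness of $\sE_X$.

\subsection{A toric surface of Picard rank two}\label{sec.ToricSurface}
Let $X$ be the projective toric surface whose fan has the rays spanned by
\[
v_1=(1,0),\quad v_2=(0,1),\quad v_3=(-p-2,-p-1),\quad v_4=(p+1,p).
\]
Their cyclic order is $v_1,v_4,v_2,v_3$. The surface $X$ is $\bQ$-factorial of Picard rank $2$. Like every projective toric variety, it is globally $F$-regular \cite{Smi00}. Let $D_i$ be the invariant curve corresponding to $v_i$. The relations
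\[
(p+1)v_1+pv_2-v_4=0,\qquad pv_3+(p+1)v_4-v_1=0
\]
show that the intersection numbers of $\sum_ia_iD_i$ with $D_4$ and $D_1$ are, up to positive factors,
\begin{equation}\label{eqn.Intersections}
(p+1)a_1+pa_2-a_4\quad\text{and}\quad pa_3+(p+1)a_4-a_1.
\end{equation}
In particular, $D_4$ and $D_1$ have negative self-intersection, so they span the cone of curves.

Decomposing $F^e_*\sO_X$ by characters of the torus modulo $q$, as in \cite{Tho00,CRO25}, gives
\[
\sE_{e,X}\cong\bigoplus_{0\neq u\in(\bZ/q)^2}\sO(E_u),\qquad
E_u\coloneqq-\Bigl\lfloor\frac{\Div\chi^u}{q}\Bigr\rfloor\sim_\bQ\frac1q\sum_{i=1}^4a_iD_i.
\]
Here we fix a lift to $\bZ^2$ of each class $u$, and $a_i\in\{0,\dots,q-1\}$ is the residue of $\langle u,v_i\rangle$.

Take $e=1$. Both $\{v_1,v_2\}$ and $\{v_3,v_4\}$ are bases of $\bZ^2$, so $(a_1,a_2)\neq0$ and $(a_3,a_4)\neq0$. Since $a_i<p$, both numbers in \eqref{eqn.Intersections} are positive. Thus every $E_u$ is an ample $\bQ$-Cartier divisor. The summands of $\Sym^{[n]}\sE_X$ are the sheaves $\sO(\sum_un_uE_u)$ with $n_u\geq 0$ and $\sum_un_u=n$. Choose $r>0$ such that every $rE_u$ is very ample. Each summand is one of finitely many fixed sheaves twisted by $\sum_u\lfloor n_u/r\rfloor rE_u$, and so it is ample for $n\gg0$. Therefore \emph{$\sE_X$ is $\bQ$-ample although $\rho(X)=2$}.

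Now take $e=2$ and $u=(0,1)$. Then $(a_1,a_2,a_4)=(0,1,p)$, and so $E_u\cdot D_4=0$. Hence $\sE_{2,X}$ is not $\bQ$-ample.

\begin{remark}[One Frobenius versus all of them]\label{rem.OneVersusAll}
For smooth $X$, it was left open in \cite[Remark 5.2]{CRP21} whether the ampleness of $\sE_{1,X}$ implies that of every $\sE_{e,X}$. This implication is asserted in \cite[Lemma 1.1]{CO26}, on the grounds that $F_*$ takes antiample locally free sheaves to antiample ones. The latter statement is false in general. If $\sL$ is an invertible sheaf of degree $-1$ on a smooth projective curve of genus $g\geq2$, then $\chi(F_*\sL)=\chi(\sL)$ gives
\[
\deg F_*\sL=(p-1)(g-1)-1\geq0.
\]
The surface above shows that the implication itself fails for $\bQ$-ampleness on toric varieties. We do not know whether it holds for smooth varieties, and we do not use it.
\end{remark}

\section{On the Picard Rank of Varieties with Ample Frobenius-Trace Kernel}\label{sec.Main}

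\subsection{Splittings as polynomial functions}
Mallory \cite{Mal25} and Cheng--\"Ozavc\i\ \cite{CO26} obstruct the ampleness of $\sE_X$ by finding nonconstant functions on Frobenius neighborhoods of subvarieties. The next proposition plays a similar role. It applies to sections of arbitrary Cartier divisors, nef or not, and this is what allows us to work with $e=1$.

\begin{proposition}\label{prop.Key}
Let $X$ be a normal projective variety with a Frobenius splitting $\phi$, and let $A$ be a very ample divisor. Suppose that $\sE_X$ is $\bQ$-ample. Then there is $m\geq1$ such that, for every Cartier divisor $D$ and every $s\in H^0(X,\sO(pD))$, the section $(s-\phi(s)^p)^m$ lies in the image of
\[
H^0\bigl(X,\sO(A)\bigr)\otimes H^0\bigl(X,\sO(pmD-A)\bigr)\to H^0\bigl(X,\sO(pmD)\bigr).
\]
\end{proposition}
\begin{proof}
Set $\eta(g)\coloneqq g-\phi(g)^p$. This map is additive, and
\[
\eta(h^pg)=h^p\eta(g),\qquad\eta(1)=0.
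\]
It therefore defines an $\sO_X$-linear map $F^*\sB_X\to\sO_X$. On the smooth locus $U\subset X$, the sheaf $\sB_X$ is locally free, and so $\eta$ is a section of $F^*\sE_X$ over $U$. Through the natural map $F^*\sE_X\to\Sym^p\sE_X$, we regard it as an element
\[
\eta\in H^0(U,\Sym^p\sE_X).
\]
Explicitly, if $\{b_i\}$ is a local basis of $\sB_X$ with dual basis $\{\xi_i\}$, then $\eta=\sum_i\eta(b_i)\xi_i^p$.

Choose $r\geq1$ such that $\sG\coloneqq\Sym^{[pr]}\sE_X$ is ample. As $\sG$ is reflexive and $X\smallsetminus U$ has codimension at least $2$, the section $\eta^r$ extends to a global section of $\sG$. Apply Lemma~\ref{lem.Serre} to its $l$-th power for $l\gg0$. Then restrict to $U$ and use the multiplication map $\Sym^l\sG|_U\to\Sym^{prl}\sE_X|_U$. With $m\coloneqq rl$, we obtain
\begin{equation}\label{eqn.Identity}
\eta^m=\sum_ja_jP_j,\qquad a_j\in H^0\bigl(X,\sO(A)\bigr),\quad P_j\in H^0\bigl(U,(\Sym^{pm}\sE_X)(-A)\bigr).
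\end{equation}

Now let $s\in H^0(X,\sO(pD))=H^0(X,(F_*\sO_X)(D))$, and let $\bar s$ be its image in $H^0(X,\sB_X(D))$. Over $U$, sections of $\Sym\sE_X$ are polynomial functions on $\sB_X$, so we may evaluate \eqref{eqn.Identity} at $\bar s$. This gives
\[
\bigl(s-\phi(s)^p\bigr)^m=\sum_ja_jP_j(\bar s),\qquad P_j(\bar s)\in H^0\bigl(U,\sO(pmD-A)\bigr).
\]
The sections $P_j(\bar s)$ extend to $X$ by normality.
\end{proof}

\begin{corollary}\label{cor.SmallUnstable}
Work in Setup~\ref{setup}. Suppose that $X$ is $F$-split and $\sE_X$ is $\bQ$-ample. Let $A\in\Lambda$ be very ample, and let $\fp\subset R$ be a homogeneous prime ideal containing $R_A$. Then every graded piece of $R/\fp$ has dimension at most $1$ over $k$. In particular, $R/\fp$ has transcendence degree at most $2$.
\end{corollary}
\begin{proof}
Set $\bar R\coloneqq R/\fp$. By Proposition~\ref{prop.Key}, for every $sz^{pD}\in R_{pD}$ a power of
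\[
sz^{pD}-\bigl(\phi(s)z^D\bigr)^p
\]
lies in the ideal generated by $R_A$. Hence this difference lies in $\fp$. The $p$-th power map $\bar R_D\to\bar R_{pD}$ is thus surjective, and so
\[
\dim_k\bar R_{qD}\leq\dim_k\bar R_D\quad\text{for all $q=p^e$ and all $D\in\Lambda$}.
\]
Suppose that $x,y\in\bar R_D$ are linearly independent. Since $k$ is algebraically closed and $\bar R$ is a domain, no nonzero binary form vanishes at $(x,y)$. Then $\dim_k\bar R_{qD}\geq q+1$ for all $q$, which is a contradiction.

For the last statement, take three nonzero homogeneous elements of $\bar R$. Their degrees are linearly dependent in $\Lambda\cong\bZ^2$. Hence two distinct monomials in them have the same degree, and these are proportional by the above. Since $\bar R$ is generated by homogeneous elements, its transcendence degree is at most $2$.
\end{proof}

\subsection{The Picard rank}
We can now compare the two estimates on the unstable locus.

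\begin{theorem}\label{thm.Main}
Let $X$ be a globally $F$-regular projective variety of dimension $d\geq3$. If $\sE_X$ is $\bQ$-ample, then $\Pic X\cong\bZ$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem.Pic}, it suffices to show that $\rho(X)=1$. Suppose that $\rho(X)\geq2$, and work in Setup~\ref{setup}. By Proposition~\ref{prop.Noetherian}, $R$ is generated by finitely many homogeneous elements of nonzero degree. They generate a proper ideal by Lemma~\ref{lem.Degrees}.

Choose positive integers $n_1,n_2$ such that the very ample divisor $A\coloneqq n_1A_1+n_2A_2$ is not proportional to the degree of any generator. Let $\wt\colon\Lambda\to\bZ$ be a nonzero linear form with $\wt(A)=0$. It makes $R$ a $\bZ$-graded ring in which no generator has weight zero. Let $I_+$ and $I_-$ be the ideals generated by the generators of positive and of negative weight, respectively.

A monomial of degree $A$ in the generators is nonconstant and has weight zero, so it involves generators of both signs. Therefore
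\[
R_A\subset I_+\cap I_-.
\]
The minimal primes of $I_+$ and $I_-$ are thus $\Lambda$-homogeneous primes containing $R_A$. Corollary~\ref{cor.SmallUnstable} gives $\dim R/I_\pm\leq2$. By Lemma~\ref{lem.NullCone},
\[
d+2=\dim R\leq\dim R/I_++\dim R/I_-\leq4.
\]
This contradicts $d\geq3$.
\end{proof}

\begin{corollary}\label{cor.Smooth}
Let $X$ be a smooth projective $F$-split variety of dimension $d\geq1$. If $\sE_X$ is ample, then $X$ is a Fano variety with $\Pic X\cong\bZ$.
\end{corollary}
\begin{proof}
The ampleness of $\sE_X$ implies that $X$ is Fano \cite[Proposition 5.9]{CRP21}. By Lemma~\ref{lem.GFR}, $X$ is globally $F$-regular. If $d\geq3$, Theorem~\ref{thm.Main} applies. If $d\leq2$, then $\rho(X)=1$ by the main theorem of \cite{CRP21}, and we conclude by Lemma~\ref{lem.Pic}.
\end{proof}

\subsection{Deformations}
A Frobenius splitting may be lost under specialization, but the Picard rank of a Fano variety cannot change. More precisely, the Picard rank of the geometric fibers is constant in a smooth projective family of Fano varieties over an irreducible base, in any characteristic. This is a theorem of Gounelas and Javanpeykar \cite{GJ18}.

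\begin{corollary}\label{cor.Deformation}
Let $X$ be a smooth projective variety of positive dimension that deforms to an $F$-split Fano variety. If $\sE_X$ is ample, then $X$ is a Fano variety of Picard rank $1$.
\end{corollary}
\begin{proof}
Let $\sX\to T$ be a smooth projective family over an irreducible variety, with closed fibers $\sX_0=X$ and $\sX_1=X'$, where $X'$ is $F$-split and Fano. Let $Y$ be the geometric generic fiber. The relative Frobenius $F_{\sX/T}\colon\sX\to\sX^{(p)}$ is finite and flat, and it commutes with base change. Dualizing $\sO_{\sX^{(p)}}\to F_{\sX/T,*}\sO_\sX$ gives an exact sequence of locally free sheaves
\[
0\to\sE_{\sX/T}\to F_{\sX/T,*}\,\omega_{\sX/T}^{1-p}\xrightarrow{\ \tau\ }\sO_{\sX^{(p)}}\to0.
\]
Over an algebraically closed field, a variety and its Frobenius twist are isomorphic as schemes. Under this identification, the sequence restricts to \eqref{eqn.Trace} on each geometric fiber.

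We first show that $Y$ is $F$-split. Choose $\sigma\in H^0(X',\omega_{X'}^{1-p})$ with $\tau(\sigma)=1$. Ample invertible sheaves on an $F$-split projective variety have no higher cohomology \cite{MR85}. By cohomology and base change, $\sigma$ therefore extends to a section $\tilde\sigma$ of $\omega_{\sX/T}^{1-p}$ over a neighborhood of $1\in T$. The function $\tau(\tilde\sigma)$ equals $1$ on the fiber over $1$. By properness, it is invertible over a smaller neighborhood. Hence \eqref{eqn.Trace} splits on $Y$.

Next, ampleness is open in proper families. Thus, over some neighborhood of $0\in T$, all geometric fibers have ample Frobenius-trace kernel. They are then Fano by \cite[Proposition 5.9]{CRP21}. Corollary~\ref{cor.Smooth}, applied over an algebraic closure of $k(T)$, gives $\rho(Y)=1$. Finally, $\rho(X)=\rho(Y)$ by \cite{GJ18}.
\end{proof}

\subsection{Further remarks}
The obstruction to splitting \eqref{eqn.Trace} lies in $H^1(X,\sE_X)$. Corollary~\ref{cor.Smooth} therefore has a consequence phrased in terms of $\sE_X$ alone: a smooth projective variety on which $\sE_X$ is ample and $H^1(X,\sE_X)=0$ is Fano with $\Pic X\cong\bZ$.

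The splitting entered our proof twice: in Proposition~\ref{prop.Noetherian}, and in the construction of $\eta$. The second use appears to be the harder one to remove. Local splittings always exist on a smooth variety, but they yield only local candidates $\phi(s)$ for the $p$-th root of $s$, and Corollary~\ref{cor.SmallUnstable} needs these to be global sections. For $d\geq3$ and $R$ finitely generated, an affirmative answer to the following question would let the proof of Theorem~\ref{thm.Main} go through without a splitting.

\begin{question}
Work in Setup~\ref{setup} with $X$ smooth and $\sE_X$ ample, and let $A\in\Lambda$ be very ample. Is every element of $R_{pD}$ the $p$-th power of an element of $R_D$ modulo the radical of the ideal generated by $R_A$?
\end{question}

\end{document}
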